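\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\SM}{\mathsf{S}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Exceptional points of a finite-rank perturbation]{Exceptional points of a finite-rank perturbation\\ of a Hermitian matrix}
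\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complex couplings $\tau$ at which two eigenvalues of $H+\tau vv^*$ collide, where $H$ is an $N\times N$ Wigner matrix and $v$ is a uniform unit vector. We prove that these exceptional points have an explicit limit law, which depends only on the symmetry class. In the real symmetric class it is a circular law, with density $\frac1{2\pi}\min(1,|\tau|^{-4})$. Universality holds for nonnegative perturbations of any fixed rank. For the GOE, the mean density is exactly rotation invariant, and the $N^{-1/3}$ windows in which Hermitian and anti-Hermitian perturbations produce an outlier are sections of a single critical annulus.
\end{abstract}

\maketitle

\section*{Introduction}

The family $H+\tau vv^*$, with $H$ a random Hermitian matrix, has mostly been studied along two lines of the complex $\tau$-plane. On the real axis it displays the BBP transition \cite{BBP}. On the imaginary axis $\tau=it$ its eigenvalues describe the resonances of a chaotic system with one open channel \cite{FS}. Dubach and Erd\H{o}s \cite{DE} followed these eigenvalues as functions of the time $t$. They showed that the trajectories almost surely do not meet, that they solve differential equations which are singular at collisions, and that an outlier is separated as soon as $t>1+N^{-1/3+\eps}$. This scale was shown to be optimal for the GUE in \cite{FKP}. The collisions that are avoided on both axes do take place elsewhere in the plane, at the \textit{exceptional points} \cite{Kato}. These points are the source of the instability of the dynamics: they are the branch points of the eigenvalues, and when the direction of $\tau$ is varied, two trajectories can exchange their endpoints only by passing through one of them. Our question is: where are the exceptional points? \medskip

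Heiss, M\"uller and Rotter \cite{HMR} related the emergence of the outlier to an accumulation of exceptional points, and their distribution under random coupling was explored numerically in \cite{SC}. Mathematical work has concentrated on pencils of full rank \cite{SZ,GSZ,Shapiro}. Such a pencil has about $N^2$ exceptional points, whose limit law can be read from the logarithmic energy of the limiting spectrum \cite{Shapiro}. A perturbation of finite rank is invisible at that order. It has only $O(N)$ exceptional points, and they are determined by the resolvent at distance $1/N$ from the spectrum, where it does not concentrate. To our knowledge, no limit law was known in this case, even for Gaussian matrices. \medskip

We work with real symmetric ($\beta=1$) and complex Hermitian ($\beta=2$) Wigner matrices. The entries $h_{ij}$, $i\le j$, are independent and centered, have densities and variance $1/N$, and each moment of $\sqrt N h_{ij}$ is uniformly bounded. For $\beta=2$, the real and imaginary parts of an off-diagonal entry are independent with equal variances. This includes the GUE. We also allow the GOE, whose diagonal variance is $2/N$. We consider
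\begin{equation}\label{model}
G(\tau):=H+\tau\Gamma,\qquad \Gamma=\sum_{c=1}^M\ga_c v_cv_c^*,\qquad \tau\in\C,
\end{equation}
where $M$ and $\ga_1,\dots,\ga_M>0$ are fixed, and $V=(v_1,\dots,v_M)$ is a uniform orthonormal frame of $\R^N$ (if $\beta=1$) or $\C^N$ (if $\beta=2$), independent of $H$. The process of \cite{DE} is $G(it)$ with $\beta=2$ and $\Gamma=vv^*$. \medskip

Our main result, Theorem \ref{thm:main}, states that the exceptional points have a deterministic and universal limit law, and computes it whenever $\beta=1$ or $M=1$. If $\beta=1$ and $\Gamma$ is a projection, the law is
\begin{equation}\label{circular}
\frac1{2\pi}\min\left(1,|\tau|^{-4}\right)d^2\tau .
\end{equation}
Half of the exceptional points fill the unit disk uniformly, and so do the inverses of the others. The complex class has a different law, which is not rotation invariant. As a consequence of \eqref{circular}, the mean logarithmic speed of the trajectories has a third-order transition at $t=1$ (Corollary \ref{cor:speed}). \medskip

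Section \ref{sec:first} collects deterministic facts. Section \ref{sec:gauss} treats the Gaussian ensembles. There we show that for the GOE the mean density is rotation invariant, for every $N$ and every real symmetric $\Gamma$ (Theorem \ref{thm:exact}); isotropy had been observed numerically for related real pencils \cite{Heiss,GSZ}. We also compute the intensity of collisions in the annulus $|\tau|=1+O(N^{-1/3})$ (Theorem \ref{thm:annulus}). The agreement between the BBP scale and the anti-Hermitian scale was pointed out in \cite{DE} and regarded as a coincidence in \cite{FKP}. For the exceptional points of the GOE, it reflects an exact symmetry. Section \ref{sec:univ} proves concentration and universality, using the microscopic limit of the resolvent in place of a local law. \medskip

We do not obtain a closed formula when $\beta=2$ and $M\ge2$, and we do not treat deterministic $V$ when $H$ is not Gaussian. It would also be interesting to know how many of the exceptional points involve the outlier.

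\subsection*{Notations and conventions}

We write $\HH$ for the open upper half-plane, $\tau=s+it$, and $n=N-2$. The eigenvalues of $H$ are $\mu_j$, with unit eigenvectors $u_j$. For $|E|<2$, the semicircle density and the boundary value of its Stieltjes transform are
$$
\rho=\rho(E)=\frac{\sqrt{4-E^2}}{2\pi},\qquad m(E)=-\frac E2+i\kappa,\qquad \kappa=\pi\rho .
$$
For $\tau\in\HH$ we set
$$
a=1-sE+|\tau|^2,\qquad b=2t\kappa,\qquad g=g(E,\tau)=a/b .
$$
Then $g$ is the hyperbolic cosine of the hyperbolic distance from $\tau$ to $-1/m(E)$, so that
\begin{equation}\label{hyp}
\int_\HH f(g(E,\tau))\frac{d^2\tau}{2\pi t^2}=\int_1^\infty f(g)\,dg .
\end{equation}
The limit laws are expressed through two probability densities on $(1,\infty)$:
\begin{align}
f_1(g)&=g\log\frac{g+1}{g-1}-2=\frac12\int_{-1}^1\frac{1-u^2}{(g+u)^2}\,du,\label{f1}\\
f_2(g)&=2g\log\frac{g^2}{g^2-1}-\frac2g=\sum_{k\ge0}\frac{2}{k+2}\,g^{-3-2k}.\label{f2}
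\end{align}
By \eqref{hyp}, the following measure on $(-2,2)\times\HH$ has mass $M$:
\begin{equation}\label{law}
\mathscr L_\beta(dE,d\tau):=\rho(E)\sum_{c=1}^M f_\beta\big(g(E,\ga_c\tau)\big)\,\frac{dE\,d^2\tau}{2\pi t^2}.
\end{equation}

\section{First properties of exceptional points}\label{sec:first}

In this section $H$ and $V$ are fixed. We assume that $H$ has simple spectrum and that $\Gamma u_j\ne0$ for all $j$, which holds almost surely in our model.

\subsection{Discriminant and weighted resolvent}

\begin{definition}
Let $P(z,\tau)=\det(z-G(\tau))$. An exceptional point is a solution $(z,\tau)\in\C^2$ of $P=\partial_zP=0$, counted with its intersection multiplicity.
\end{definition}

We use two classical facts about the isolated common zeros of two holomorphic functions of two variables. First, they are stable under locally uniform convergence (Rouch\'e's theorem). Second, if one function is a monic polynomial in one of the variables, the order of vanishing of the resultant is the total multiplicity in the corresponding fiber. In particular, the $\tau$-coordinates of the exceptional points are the roots of the discriminant
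$$
\D(\tau)=\prod_{j<k}(\la_j-\la_k)^2,\qquad \la_1,\dots,\la_N\text{ the eigenvalues of }G(\tau).
$$

\begin{definition}
With $\ga=\diag(\ga_c)$, the weighted resolvent is the $M\times M$ matrix
$$\W(z)=\ga^{1/2}V^*(H-z)^{-1}V\ga^{1/2}.$$
For any holomorphic $F:\HH\to\C^{M\times M}$ with $\Im F>0$, let $D(z,\la)=\det(\la-F(z))$. The exceptional points of $F$ are the pairs $(z,-1/\la)\in\HH^2$ such that $D=\partial_zD=0$.
\end{definition}

Their $z$-coordinates are the zeros of the resultant
\begin{equation}\label{resultant}
\Res_F(z)=\prod_{\la\in\mathrm{Sp}\,F(z)}\partial_zD(z,\la),
\end{equation}
which is a homogeneous polynomial of degree $M^2$ in the entries of $F(z)$ and $F'(z)$. Where the eigenvalues $\ell_c(z)$ of $F(z)$ are distinct,
\begin{equation}\label{resultant2}
\Res_F=\pm\prod_c\ell_c'\prod_{c<d}(\ell_c-\ell_d)^2 .
\end{equation}

\begin{proposition}\label{prop:count}
The exceptional points of $G$ with $\tau\in\HH$ are those of $\W$, with the same multiplicities. There are at most $MN$ of them. If $M=1$ there are exactly $N-1$, and $\D$ has no real root.
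\end{proposition}

\begin{proof}
If $G(\tau)x=zx$ with $|x|=1$ and $t>0$, then $\Im z=t\,x^*\Gamma x>0$, since no eigenvector of $H$ lies in $\ker\Gamma$. The first claim now follows from
$$P(z,\tau)=\det(z-H)\det(1+\tau\W(z)).$$
The polynomial $\D$ is real and $\D(0)\ne0$. As $\tau\to+\infty$, interlacing keeps $N-M$ eigenvalues bounded, and the others are of order $\tau$. Hence $\deg\D\le2MN$, and $\deg\D=2(N-1)$ if $M=1$. In that case interlacing is strict for real $\tau\neq0$, which excludes real roots.
\end{proof}

\subsection{A first integral of the dynamics}

\begin{proposition}\label{prop:integral}
Let $\Gamma=vv^*$ and let $\la_j(t)$ be the eigenvalues of $G(it)$. Wherever they are distinct, $\D(it)\prod_j\la_j'(t)$ equals a nonzero constant independent of $t$.
\end{proposition}

\begin{proof}
We have $P=p-\tau p_1$, where $p$ and $p_1$ are monic polynomials in $z$ without a common root. Thus $\la_j'=ip_1(\la_j)/\partial_zP(\la_j,it)$. The product of the denominators is $\pm\D(it)$. Up to sign, $\prod_jp_1(\la_j)$ is the product of the values of $P$ at the roots of $p_1$, and there $P=p$.
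\end{proof}

\section{Gaussian ensembles via the Kac--Rice method}\label{sec:gauss}

In this section $\Gamma$ is deterministic and $N\ge3$. We parametrize $H$ by an exceptional point, its eigenvectors and a matrix of size $n$, and apply the area formula. This use of eigenvectors as coordinates follows \cite{EKS}; see also \cite{Fyodorov}. We write $H'$ for an $n\times n$ Gaussian matrix with the same entry variances as $H$.

\subsection{The orthogonal ensemble}

Here $\Gamma$ may be any real symmetric matrix. A unit vector $x\in\C^N$ is \textit{isotropic} if $x^Tx=0$, that is, if $\sqrt2\,\Re x$ and $\sqrt2\,\Im x$ are orthonormal. For such $x$, let $\Pi$ be the real projection onto $\{x,\bar x\}^\perp$, let $\Gamma'$ be the compression of $\Gamma$ to this space, and set
$$
r=x^*\Gamma x,\qquad q=x^T\Gamma x .
$$

\begin{lemma}\label{lem:KR1}
Let $H$ be a GOE matrix. Almost surely, the multiplicity of each exceptional point is the number of lines spanned by isotropic eigenvectors $x$. Each such line defines $r$ and $h=x^*Hx$, with $z=h+\tau r$. For measurable $\phi\ge0$, the sum over the exceptional points satisfies
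\begin{multline*}
\E\sum\phi(h,r,\tau)=\frac{N^{n+1}}{\pi\, n!}\int_\C\E\Big[\phi(h,r,\tau)\,|q|^2e^{-N|\tau|^2(|q|^2/2+|\Pi\Gamma x|^2)}\\ \times\big|\det\big(H'-h+\tau(\Gamma'-r)\big)\big|^2\Big]d^2\tau .
\end{multline*}
On the right, $x$ is a uniform isotropic vector, $h\sim\mathcal N(0,1/N)$, and $x,h,H'$ are independent.
\end{lemma}

\begin{proof}
Put $A=G(\tau)-z=A^T$. A multiple eigenvalue has an isotropic eigenvector. This is clear if $\dim\ker A\ge2$; otherwise the eigenvector has the form $x=Ax_1$, and $x^Tx=x_1^TAx=0$. Conversely, if $x$ is isotropic and $Ax=0$, then $x^TA=0$. In the decomposition $\C x\oplus\operatorname{ran}\Pi\oplus\C\bar x$, the matrix $A$ is then block triangular with diagonal blocks $0,A',0$, where $A'$ is its compression. So $z$ is multiple.

For fixed $x$, the quantities
\begin{equation}\label{coords}
x^THx\in\C,\qquad \Pi Hx\in\C^n,\qquad x^*Hx\in\R,\qquad \Pi H\Pi
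\end{equation}
are linear coordinates on real symmetric matrices, and they are independent under the GOE. The first two have densities $\frac N{2\pi}e^{-N|\cdot|^2/2}$ and $(N/\pi)^ne^{-N|\cdot|^2}$, and the last two are distributed as $h$ and $H'$. The equation $Ax=0$ reads
$$
x^THx=-\tau q,\qquad \Pi Hx=-\tau\Pi\Gamma x,\qquad z=h+\tau r .
$$
Thus $(\tau,[x],h,H')$ determines $H$. Here $[x]$ ranges over a quadric in $\C\PP^{N-1}$, with tangent space $\operatorname{ran}\Pi$ and volume $2\pi^n/n!$.

Differentiating $Ax=0$ gives
$$
x^T\delta H\,x=-q\,\delta\tau,\qquad \Pi\,\delta H\,x=-A'\delta x-\Pi\Gamma x\,\delta\tau .
$$
The last two coordinates \eqref{coords} of $\delta H$ are $\delta h$ and $\delta H'$, up to terms linear in $\delta x$. The differential is therefore block triangular, with real Jacobian $|q|^2|\det A'|^2$. The area formula gives the stated identity, for the sum over the preimages of $H$.

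It remains to compare with multiplicities. By Sard's theorem, almost surely every preimage has $q\det A'\ne0$, so $z$ is exactly a double eigenvalue. If $\dim\ker A=1$, then $\partial_\tau P$ is a nonzero multiple of $q$, and the multiplicity is one. If $\dim\ker A=2$, the eigenvalue is semisimple, the bilinear form is nondegenerate on $\ker A$, and there are two isotropic lines $[x_\pm]$. By first-order perturbation theory, the squared splitting of the eigenvalue is asymptotic to $4q_+q_-(x_+^Tx_-)^{-2}(\delta\tau)^2$. The multiplicity is then two.
\end{proof}

The determinant is averaged with Grassmann variables, as in the dualities of Br\'ezin and Hikami \cite{BH,Forrester2}. The scalar shift $h$ causes a cancellation, which makes the dual integrand positive. We identify $\zeta\in\C$ with $(\zeta,0,0)\in\C^3$.

\begin{lemma}\label{lem:dual}
Let $w\in\C^3$ have density $(N/\pi)^3e^{-N|w|^2}$, and let $h'$ be an independent copy of $h$. For any complex $B=\diag(B_1,\dots,B_n)$ and measurable $\phi\ge0$,
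$$
\E\big[\phi(h+h')\,|\det(H'-h+B)|^2\big]=\E\Big[\phi(2\Re w_1)\prod_{j=1}^n|w-B_j|^2\Big].
$$
\end{lemma}

\begin{proof}
The matrix $Y=H'-h$ has the fully symmetric covariance
$$\E Y_{ij}Y_{kl}=\tfrac1N(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$
Write $|\det(Y+B)|^2$ as the Berezin integral of $\exp(\psi_1^T(Y+B)\psi_2+\psi_3^T(Y+\bar B)\psi_4)$, and put $[kl]=\psi_k^T\psi_l=-[lk]$. Then
\begin{equation}\label{wick}
\E(\psi_1^TY\psi_2)(\psi_3^TY\psi_4)=\tfrac1N\big([12][34]-[13][24]+[14][23]\big).
\end{equation}
The same computation gives $\E(\psi_1^TY\psi_2)^2=\E(\psi_3^TY\psi_4)^2=0$. The average over $Y$ thus produces the exponential of \eqref{wick}, which equals
$$
\E\exp\big(-w_1[12]-\bar w_1[34]+w_2[13]-\bar w_2[24]+w_3[14]+\bar w_3[23]\big).
$$
For fixed $w$, the Berezin integral factorizes over $j$ into $4\times4$ Pfaffians, equal to $|B_j-w_1|^2+|w_2|^2+|w_3|^2$. This proves the case $\phi=1$.

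For $\phi(u)=e^{\xi u}$ with $\xi\in\R$, shifting $h$ shows that the left side is
$$e^{\xi^2/N}\,\E\prod_j|w+\xi/N-B_j|^2 .$$
Shifting $w_1$ turns this into the right side. The general case follows by uniqueness of Laplace transforms.
\end{proof}

\begin{theorem}[Exact isotropy]\label{thm:exact}
Let $H$ be a GOE matrix and $\Gamma$ any real symmetric matrix. Let $\ga_j'$ be the eigenvalues of $\Gamma'$, and let $\omega\in\C^3$ be independent of $x$, with density proportional to $|\omega|^{2n}e^{-N|\omega|^2}$. Then, with $h'\sim\mathcal N(0,1/N)$ independent of $H$,
\begin{multline}\label{exact}
\E\sum\phi(h+h',r,\tau)=\frac{N^2(N-1)}{2\pi}\int_\C\E\bigg[\phi\big(2\Re(\omega_1-r\tau),r,\tau\big)\,|q|^2\\
\times e^{-N|\tau|^2(|\Gamma x|^2-|q|^2/2)+2Nr\Re(\bar\tau\omega_1)}\prod_{j=1}^n\frac{|\omega-\tau\ga_j'|^2}{|\omega|^2}\bigg]d^2\tau .
\end{multline}
In particular, the mean distribution of $(r,\tau)$ is invariant under $\tau\mapsto e^{i\theta}\tau$.
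\end{theorem}

\begin{proof}
Diagonalize $\Gamma'$ by an orthogonal matrix and apply Lemma \ref{lem:dual} with $B_j=\tau(\ga_j'-r)$. Substitute $\omega=w+r\tau$, and use
$$|\Gamma x|^2=r^2+|q|^2+|\Pi\Gamma x|^2,\qquad \E|w|^{2n}=\frac{N!}{2N^n}.$$
The invariance follows by rotating $\omega_1$ together with $\tau$.
\end{proof}

\begin{proposition}\label{prop:goe}
For the GOE and $\Gamma$ as in \eqref{model}, the measure $\frac1N\E\sum_{\tau\in\HH}\delta_{(\Re z,\tau)}$ converges weakly to $\mathscr L_1$. The $\tau$-marginal of $\mathscr L_1$ has density $\frac1\pi\sum_c\ga_c^2\min(1,|\ga_c\tau|^{-4})$.
\end{proposition}

\begin{proof}
Let $\phi\ge0$ be continuous with compact support in $\R\times\HH$. By Proposition \ref{prop:count}, replacing $\Re z=h+rs$ with $h+h'+rs$ changes $\E\sum\phi(\Re z,\tau)$ by $o(N)$. We may therefore use \eqref{exact}.

As $N\to\infty$, the vector $\sqrt NV^Tx$ converges in law to a standard complex Gaussian $\xi\in\C^M$, and $\omega$ converges in law to a uniform point of the unit sphere of $\C^3$. The nonzero eigenvalues of $\Gamma'$ converge in probability to the $\ga_c$. With $d_c=|\omega-\ga_c\tau|^2$, Fatou's lemma gives
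\begin{align*}
\liminf\frac1N\E\sum\phi(\Re z,\tau)
&\ge\frac1{2\pi}\int\E\Big[\phi(2\Re\omega_1,\tau)\Big|\sum_c\ga_c\xi_c^2\Big|^2\prod_cd_c\,e^{-(d_c-1)|\xi_c|^2}\Big]d^2\tau\\
&=\frac1\pi\sum_c\ga_c^2\int\E\,\frac{\phi(2\Re\omega_1,\tau)}{|\omega-\ga_c\tau|^4}\,d^2\tau .
\end{align*}
For the last step, note that the product changes the variance of $\xi_c$ to $1/d_c$.

The coordinate $\omega_1$ has density $\frac2\pi(1-|\omega_1|^2)$ on the unit disk. Writing $\omega_1=E/2-i\kappa u$, its law becomes $\frac{\kappa^3}\pi(1-u^2)\,dE\,du$, and $|\omega-\tau|^2=a+bu$. By \eqref{f1}, the lower bound equals $\mathscr L_1(\phi)$. Since $\mathscr L_1$ has mass $M$ and our measures have mass at most $M$, weak convergence follows.

Finally, $|\cdot|^{-4}$ is the Newtonian kernel of $\R^6$. By Newton's theorem, $\E|\omega-\tau|^{-4}=\min(1,|\tau|^{-4})$, which gives the marginal.
\end{proof}

For $\Gamma=vv^*$, the number $r=|v^*x|^2$ is the overlap of the coalescing eigenvector with $v$. It is typically of order $1/N$. Near the unit circle it can be much larger.

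\begin{theorem}[The critical annulus]\label{thm:annulus}
For the GOE and $\Gamma=vv^*$, let $\varrho_N(\tau,r)$ be the mean density of exceptional points with respect to $d^2\tau\,dr$. For fixed $\alpha\in\R$ and $y>0$, and for all $\theta$,
$$
\lim_{N\to\infty}\frac1N\varrho_N\Big(e^{i\theta}\Big(1+\frac\alpha{N^{1/3}}\Big),\frac y{N^{1/3}}\Big)=\frac{1}{2\pi^{3/2}\sqrt y}\Big[\frac5{2y}+\Big(\alpha-\frac{5y}2\Big)^2\Big]e^{-y(\alpha-y)^2-y^3/4}.
$$
\end{theorem}

Since $\Im z=rt$, the direction $\theta=\pi/2$ gives the times and heights of the critical regime of \cite{DE,FKP}. As $\theta\to0$, the same values of $|\tau|$ form the BBP window.

\begin{proof}
Here $|q|=|\Gamma x|^2=r$, the only nonzero eigenvalue of $\Gamma'$ is $1-2r$, and $r$ has density $n(1-2r)^{N/2-2}$ on $(0,\frac12)$. Since $\E|\omega|^{-2}=1$, the denominator in \eqref{exact} can be absorbed into the law of $\omega$. With $\sigma=(1-2r)|\tau|$, we obtain
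\begin{multline*}
\varrho_N=\frac{N^2(N-1)n}{2\pi}\,r^2(1-2r)^{N/2-2}e^{-N|\tau|^2(r-r^2/2)}\\
\times\E\Big[e^{2NkR}\big((R-\sigma)^2+2R\sigma(1-X)\big)\Big],\qquad k=r|\tau|X .
\end{multline*}
Here $R>0$ has density proportional to $R^{2N-1}e^{-NR^2}$, and $X$ is independent of $R$, with density $\frac8{3\pi}(1-X^2)^{3/2}$ on $[-1,1]$.

Let $\E_k$ refer to the law of $R$ tilted by $e^{2NkR}$. Integration by parts gives $\E_kR^2-k\E_kR=1$, and the variance is at most $1/(2N)$ by uniform log-concavity. Hence $\E_kR=1+k/2+k^2/8+O(k^4+1/N)$ for small $k$. Integrating in $k$,
$$
\log\E_R\, e^{2NkR}=N\big(2k+k^2/2+k^3/12\big)+o(1)\qquad\text{for }k=O(N^{-1/3}).
$$
Put $\eps=N^{-1/3}$ and $X=1-\eps^2u$. For fixed $u$, the total exponent is
\begin{multline*}
N\Big[\tfrac12\log(1-2r)-|\tau|^2\big(r-\tfrac{r^2}2\big)+2k+\tfrac{k^2}2+\tfrac{k^3}{12}\Big]+o(1)\\
=-y\alpha^2+2\alpha y^2-\tfrac54y^3-2yu+o(1).
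\end{multline*}
The tilted mean of the quadratic factor is $\eps^2((5y/2-\alpha)^2+2u+o(1))$. The law of $X$ is $(1+o(1))\frac8{3\pi}\eps^5(2u)^{3/2}du$. Since $\E_kR\ge\frac12$, the rescaled integrand is dominated by $C(1+u)^{5/2}e^{-yu/2}$. The result follows by integrating over $u>0$.
\end{proof}

\subsection{The unitary ensemble}

We now take $\Gamma=vv^*$ and $\tau\in\HH$, and write the multiple eigenvalue as $z=E+itr$.

\begin{lemma}\label{lem:KR2}
For the GUE, the mean density of exceptional points with respect to $dE\,dr\,d^2\tau$ is supported on $0<r<\frac12$, where it equals
\begin{equation}\label{KR2}
\frac{8N^{2n+2}(n+1)n}{\pi\,n!\,(n+1)!}\;t\,r^4(1-2r)^{N-3}\,e^{-N(E-sr)^2-N|\tau|^2(2r-3r^2)}\,K .
\end{equation}
Here, with $\tau'=(1-2r)\tau$ and $e$ a unit vector of $\C^n$,
$$
K=\E\big|\det(H'+\tau'ee^*-z)\det(H'+\bar\tau'ee^*-z)\big|^2 .
$$
\end{lemma}

\begin{proof}
Since $H-z$ is invertible and $\Gamma$ has rank one, an eigenvalue $z$ has unique unit right and left eigenvectors $x,\tilde x$, up to phases. It is multiple exactly when $x\perp\tilde x$. Put $r=|v^*x|^2$ and $\tilde r=|v^*\tilde x|^2$, and let $\Pi$ project onto $\{x,\tilde x\}^\perp$.

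Given orthogonal lines $[x],[\tilde x]$ and $(\tau,E,H')$, there is a unique Hermitian $H$ with $\Pi H\Pi=H'$ and
$$
G(\tau)x=z_1x,\qquad \tilde x^*G(\tau)=z_2\tilde x^*,\qquad z_1=E+itr,\quad z_2=E+it\tilde r .
$$
Exceptional points correspond to the hypersurface $\Delta:=t(r-\tilde r)=0$, with $r>0$. We compute there the Jacobian of the map to $(H,\Delta)$.

Write $\delta x=\alpha\tilde x+\delta x'$ and $\delta\tilde x=-\bar\alpha x+\delta\tilde x'$, with $\alpha\in\C$ and $\delta x',\delta\tilde x'\in\operatorname{ran}\Pi$. Let $A=G(\tau)-z$, with compression $A'$. By continuity we may assume that $A'$ is invertible. We eliminate the variables in three steps.

First, $\tilde x^*\delta H\,x=-\tilde x^*\Gamma x\,\delta\tau$, which contributes $r^2$. Second, when $\delta\tau=0$,
$$
\Pi\,\delta H\,x=-A'\delta x'-\alpha\Pi A\tilde x,\qquad \tilde x^*\delta H\,\Pi=-(\delta\tilde x')^*A'+\alpha x^*A\Pi ,
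$$
which contributes $|\det A'|^4$. Third, when these two expressions also vanish,
$$
x^*\delta H\,x=\delta z_1-\alpha\nu,\qquad \tilde x^*\delta H\,\tilde x=\delta z_2+\alpha\nu,\qquad \nu=x^*A\tilde x-x^*A\Pi (A')^{-1}\Pi A\tilde x .
$$
The left sides are real. They therefore equal $\delta E\mp\Re(\alpha\nu)$, and $\delta\Delta=2\Im(\alpha\nu)$. This contributes $4|\nu|^2$.

Now $A-A^*=2it(\Gamma-r)$, $Ax=0$ and $A^*\tilde x=0$. With $v'=\Pi v$, so that $|v'|^2=1-2r$, these give
$$\nu=2it\,x^*\Gamma\tilde x\,\big(1-2it\,v'^*(A')^{-1}v'\big),\qquad |\nu\det A'|=2tr\,|\det(H'+\bar\tau v'v'^*-z)| .$$
The Jacobian is thus
$$
16\,t^2r^4\,\big|\det(H'+\tau v'v'^*-z)\det(H'+\bar\tau v'v'^*-z)\big|^2 .
$$
As in Lemma \ref{lem:KR1}, Sard's theorem shows that all multiplicities are one almost surely.

We apply the area formula on the hypersurface, with the measure $\delta(\Delta)=t^{-1}\delta(r-\tilde r)$. The pairs of orthogonal lines have total volume $\pi^{2n+1}/(n!(n+1)!)$, and for a uniform pair, $(r,\tilde r)$ has density $(n+1)n(1-r-\tilde r)^{N-3}$. The GUE density of the entries of $H$ outside $H'$ is
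$$
\frac N\pi e^{-N|\tau|^2r^2}\cdot\Big(\frac N\pi\Big)^{2n}e^{-2N|\tau|^2r(1-2r)}\cdot\frac N{2\pi}e^{-N(E-sr)^2}.
$$
The product of these factors is \eqref{KR2}.
\end{proof}

\begin{proposition}\label{prop:gue}
For the GUE and $M=1$, the measure $\frac1N\E\sum_{\tau\in\HH}\delta_{(\Re z,\tau)}$ converges weakly to $\mathscr L_2$.
\end{proposition}

\begin{proof}
By scaling $\tau$ we may assume $\ga_1=1$. Fix $|E|<2$ and $\tau\in\HH$, and let $r=y/N$ with $y>0$ fixed. \smallskip

\textit{Step 1: removing the perturbation.} Let $Y$ be a $4\times4$ GUE matrix with entry variance $1/N$. For diagonal matrices $Z$ and $T$, the GUE duality \cite{BH,Forrester2} reads
$$
\E\prod_{k=1}^4\det(Z_k-H'-T_kee^*)=\E\big[\det(Z-iY)^{n-1}\det(Z-T-iY)\big].
$$
Indeed, in the Berezin representation both averages produce $\exp(-\frac1{2N}\sum_{k,l}(\bar\psi_k\cdot\psi_l)(\bar\psi_l\cdot\psi_k))$. The left side is $K$ when $Z=\diag(z,z,\bar z,\bar z)$ and $T=\diag(\tau',\bar\tau',\tau',\bar\tau')$.

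Let $\Xi(Z)=\E\det(Z-iY)^n$, a conjugation invariant polynomial on $\C^{4\times4}$. Cayley's identity \cite{CSS} states that for principal submatrices indexed by $S$,
$$
\det(\partial_Z)_S\,(\det Z)^n=(n)_{|S|}(\det Z)^{n-1}\det Z_{S^c},\qquad (n)_k=n(n+1)\cdots(n+k-1).
$$
Expanding in $T$, we obtain
\begin{equation}\label{cayley}
K=\sum_{S\subset\{1,2,3,4\}}\frac{\prod_{k\in S}(-T_k)}{(n)_{|S|}}\,\det(\partial_Z)_S\,\Xi(Z).
\end{equation}

\textit{Step 2: asymptotics.} Let $p_k$ be the monic orthogonal polynomials for the weight $e^{-Nx^2/2}$. Their squared norms are $\mathfrak h_k=k!N^{-k}\sqrt{2\pi/N}$. Put $\mathcal K(z,z')=\sum_{k<N}p_k(z)p_k(z')/\mathfrak h_k$. We use two classical facts \cite{SF}: the identity
$$
\Xi\big(\diag(z_1,z_2,z_1',z_2')\big)=\mathfrak h_n\mathfrak h_{n+1}\frac{\det[\mathcal K(z_j,z_k')]_{j,k\le2}}{(z_1-z_2)(z_1'-z_2')},
$$
and the sine-kernel limit
$$
\frac{e^{-N(z^2+z'^2)/4}}{N\rho}\,\mathcal K(z,z')\to\frac{\sin\kappa(\zeta-\zeta')}{\kappa(\zeta-\zeta')},\qquad z=E+\frac\zeta N,\quad z'=E+\frac{\zeta'}N,
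$$
which is locally uniform in complex $\zeta,\zeta'$.

Let $Q$ be a Haar conjugate of $\diag(1,1,-1,-1)$. For $\mathsf Z=\diag(\zeta_1,\zeta_2,\zeta_1',\zeta_2')$, the Harish-Chandra--Itzykson--Zuber formula gives
$$
\frac{1}{(\zeta_1-\zeta_2)(\zeta_1'-\zeta_2')}\det\Big[\frac{\sin\kappa(\zeta_j-\zeta_k')}{\kappa(\zeta_j-\zeta_k')}\Big]=\frac{\kappa^2}3\,\E e^{i\kappa\tr\mathsf ZQ}.
$$
(Both sides are multiples of the same sum of six exponentials with rational coefficients, and the constant is fixed at $\mathsf Z=0$.) Consequently, locally uniformly in $\mathsf Z\in\C^{4\times4}$,
$$
\frac{\Xi(E+\mathsf Z/N)}{C_N}\to\E e^{\tr\mathsf ZU},\qquad U=\frac E2+i\kappa Q,\qquad C_N=\frac{\rho^2\kappa^2}3N^4e^{NE^2}\mathfrak h_n\mathfrak h_{n+1}.
$$
Derivatives converge as well. With $\mathsf Z=ity\diag(1,1,-1,-1)$ and $J=\diag(1,-1,1,-1)$, formula \eqref{cayley} yields
$$
K/C_N\to\E\big[e^{i\kappa\tr\mathsf ZQ}\det\big(1-(s+itJ)U\big)\big].
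$$

\textit{Step 3: the average over $Q$.} Almost surely, $\C^4$ splits into two planes that are invariant under both reflections $J$ and $Q$, and on which both are traceless. On each plane the last determinant is $a+t\kappa\tr JQ$. On $\C^4$ it therefore equals
$$
\det\big(a+bQ_{\{1,3\}}\big)=a^2+ab(Q_{11}+Q_{33})+b^2\big(Q_{11}Q_{33}-|Q_{13}|^2\big).
$$
Let $u\pm d$ be the eigenvalues of the upper left $2\times2$ block of $Q$, in random order. They form a Jacobi ensemble with constant weight \cite{Forrester}, so $(u,d)$ has density $3d^2$ on $|u|+|d|\le1$. The lower right block has the opposite eigenvalues, and $Q^2=1$. Averaging over conjugation by $U(2)\times U(2)$ thus replaces $Q_{11}+Q_{33}$ by $0$, $Q_{11}Q_{33}$ by $-u^2$, and $|Q_{13}|^2$ by $\frac12(1-u^2-d^2)$. Also $i\kappa\tr\mathsf ZQ=-2buy$. Hence \eqref{KR2}, divided by $N^2$, converges to
$$
\frac{16}3\,t\rho^2\kappa^2b^2\,y^4\;\E\Big[e^{-2b(g+u)y}\Big(g^2-\frac{1+u^2-d^2}2\Big)\Big].
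$$
Its integral over $y>0$ is $\frac{\rho}{2\pi t^2}$ times
$$
\E\,\frac{g^2-\frac12(1+u^2-d^2)}{(g+u)^5}=\int_{-1}^1\frac{(1-|u|)^3(2g^2-1-u^2)+\frac35(1-|u|)^5}{(g+u)^5}\,du .
$$
Expand in powers of $1/g$ and evaluate the Beta integrals. The term containing $2g^2$ gives $\sum_{k\ge0}g^{-3-2k}$, and the other terms give $-\sum_{k\ge0}\frac k{k+2}g^{-3-2k}$. The total is $f_2(g)$, by \eqref{f2}.

Fatou's lemma now gives $\mathscr L_2$ as a lower bound. We conclude by comparing total masses, as in Proposition \ref{prop:goe}.
\end{proof}

\section{Universality via the microscopic limit of the resolvent}\label{sec:univ}

We return to the general model \eqref{model}. The only input about $H$ is the following result of Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}, which is classical in the Gaussian case.

\begin{theorem}[Fixed energy universality]\label{thm:BEYY}
For every $|E|<2$, the correlation functions of $\sum_j\delta_{N(\mu_j-E)}$ converge vaguely to those of the $\mathrm{Sine}_\beta$ process of intensity $\rho(E)$. In particular, the point processes converge in law.
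\end{theorem}

\subsection{The limiting resolvent}

The following construction is a matrix version of the stationary Herglotz functions of Aizenman and Warzel \cite{AW}. Let $(x_j)$ be the limiting process of Theorem \ref{thm:BEYY}. Attach to its points independent standard Gaussian vectors $\xi_j$ in $\R^M$ (if $\beta=1$) or $\C^M$ (if $\beta=2$), and set $\SM=\sum_j\xi_j\xi_j^*\delta_{x_j}$.

The correlation functions of $(x_j)$ are determinants or Pfaffians of bounded kernels that vanish at infinity, and the truncated pair correlation is integrable \cite{Forrester}. Hence $\SM$ is mixing, in particular ergodic, and
\begin{equation}\label{L2}
\E\Big\|\int f(x)\,\big(\SM(dx)-\rho\,dx\big)\Big\|^2\le C\int|f|^2,
\end{equation}
with $C$ independent of $E$. The centered integral therefore extends to $f\in L^2(\R)$. For $\zeta\in\HH$ we define
$$
F(\zeta)=m(E)+\int\frac{\SM(dx)-\rho\,dx}{x-\zeta},\qquad \F_E=\ga^{1/2}F\ga^{1/2}.
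$$
For every $R>0$ we have
\begin{equation}\label{diff}
F(\zeta)-F(iR)=\int\Big(\frac1{x-\zeta}-\frac1{x-iR}\Big)\SM(dx),\qquad \E\|F(iR)-m(E)\|^2\le\frac CR .
\end{equation}
This integral converges absolutely, and provides a version of $F$ that is meromorphic on $\C$. Since $\Im F(i)=\int(1+x^2)^{-1}\SM(dx)$, this version satisfies $F(\bar\zeta)=F(\zeta)^*$ and $\Im F>0$ on $\HH$. It is stationary and ergodic under real translations. By \eqref{diff}, it depends on a given mark $\xi_j$ only through the term $\xi_j\xi_j^*/(x_j-\zeta)$.

\begin{proposition}\label{prop:conv}
Let $E$ be uniform on a compact interval $I\subset(-2,2)$, independent of $(H,V)$. Then $(E,\W(E+\cdot/N))$ converges in law to $(E,\F_E)$, for locally uniform convergence on $\HH$.
\end{proposition}

\begin{proof}
Let $\SM_N=N\sum_jV^*u_ju_j^*V\,\delta_{N(\mu_j-E)}$ and $F_N(\zeta)=\int(x-\zeta)^{-1}\SM_N(dx)$, so that $\W(E+\zeta/N)=\ga^{1/2}F_N(\zeta)\ga^{1/2}$. The rows $u_j^*V$ form a uniform frame independent of $H$. By Theorem \ref{thm:BEYY}, $\SM_N\to\SM$ vaguely in law, for each fixed $E\in(-2,2)$.

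The integral of $\SM_N(dx)$ over $E\in\R$ is $dx$ times the identity. This controls the tails in \eqref{diff}, and shows that $F_N-F_N(iR)$ converges in law to $F-F(iR)$, jointly with $E$. It remains to prove that $F_N(iR)-m(E)\to0$ in probability, as $N\to\infty$ and then $R\to\infty$.

By polarization it suffices to consider $e^*F_N(iR)e$ for a unit vector $e\in\C^M$. As a function of $E\in\R$, its imaginary part is $\pi k_N$ for a probability density $k_N$, and its real part is the conjugate function. The same holds for $m$ with $\rho$ in place of $k_N$. The weak type $(1,1)$ inequality for the Hilbert transform gives
$$
\big|\{E\in I:|e^*F_N(iR)e-m(E)|>\delta\}\big|\le\frac C\delta\|k_N-\rho\|_{L^1}=\frac{2C}\delta\int_{-2}^2(\rho-k_N)_+\,dE .
$$
For fixed $E$, the integrand is a bounded upper semicontinuous function of $\SM_N$. Hence
$$
\limsup_N\E(\rho-k_N)_+\le\E\big(\rho-\pi^{-1}\Im e^*F(iR)e\big)_+\le CR^{-1/2}.
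$$
Integrating in $E$ completes the proof.
\end{proof}

We next show that the limit has as many exceptional points as Proposition \ref{prop:count} allows. This will rule out any loss of mass to other scales or to the spectral edges.

\begin{proposition}\label{prop:mass}
Almost surely $\Res_{\F_E}\not\equiv0$. The mean number of exceptional points $(\zeta,\tau)\in\HH^2$ of $\F_E$ with $0\le\Re\zeta<1$ is $M\rho(E)$.
\end{proposition}

\begin{proof}
Write $\F=\F_E$ and $\Res=\Res_\F$. The function $\Res$ is meromorphic on $\C$ and real on $\R$. \smallskip

\textit{Step 1: we show that}
\begin{equation}\label{logbound}
\E\big|\log|\Res(iy)|\big|\le C(1+|\log y|),\qquad y>0 .
\end{equation}
The positive part of the logarithm is controlled by \eqref{L2}, applied to $F(iy)$ and $F'(iy)$. For the negative part, let $x_1,\dots,x_M$ be the points nearest to the origin, and put $L=2+y+\max_{k\le M}|x_k|$. By \eqref{L2} and Chebyshev's inequality, $\PP(\max_k|x_k|>u)\le C/u$. Thus $\E\log L\le C+\log(2+y)$.

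Condition on everything except $\xi_1,\dots,\xi_M$. Then $\Res(iy)$ is a polynomial of degree at most $2M^2$ in their real coordinates. Its top homogeneous part is the resultant \eqref{resultant} of $\sum_{k\le M}\ga^{1/2}\xi_k\xi_k^*\ga^{1/2}/(x_k-\zeta)$. Evaluate this part at $\xi_k=(k|x_k-iy|/\ga_k)^{1/2}e_k$, a point of norm $O(\sqrt L)$. The matrix is then diagonal. At $\zeta=iy$ its $k$th entry has modulus $k$, and the derivative of this entry has modulus at least $1/L$. By \eqref{resultant2}, the value has modulus at least $L^{-M}$.

Some coefficient of the polynomial, and hence its Gaussian $L^2$ norm, is therefore at least $cL^{-M-M^2}$. The Carbery--Wright inequality \cite{CW} states that $\PP(|p|\le\delta\|p\|_{L^2})\le C_d\,\delta^{1/d}$ for a nonzero polynomial $p$ of degree at most $d$ in Gaussian variables. It bounds the conditional mean of $\log^-|\Res(iy)|$ by $C\log L$, which proves \eqref{logbound}. \smallskip

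\textit{Step 2: almost surely $\Res$ has no real zero, and has a pole of order $2M$ at each $x_j$.} Condition on the points and on all but $M$ marks. For real $x\notin\{x_j\}$, the map from these $M$ marks to $\F(x)$ is a submersion into the real symmetric (or Hermitian) matrices, wherever the marks are linearly independent. Matrices with a multiple eigenvalue have codimension at least two, and $x$ is a single real parameter. So almost surely $\F(x)$ has simple spectrum for all such $x$. Moreover $\F'(x)>0$, so all eigenvalues have positive derivatives. By \eqref{resultant2}, $\Res(x)\ne0$.

Near $x_j$, write $\F(x)=\vartheta\vartheta^*/(x_j-x)+\hat\F(x)$ with $\vartheta=\ga^{1/2}\xi_j$. By the same argument $\hat\F(x_j)$ has simple spectrum, and it is independent of $\vartheta$. Its compression to $\vartheta^\perp$ therefore has simple spectrum, by strict interlacing. By analytic perturbation theory for $(x_j-x)\F(x)$, one eigenvalue of $\F$ has a simple pole at $x_j$, while the others are analytic and converge to the eigenvalues of this compression. Their derivatives are bounded below, since $\F'\ge\hat\F'>0$. Formula \eqref{resultant2} gives a pole of order $2+2(M-1)$. \smallskip

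\textit{Step 3: counting.} Let $\Psi(y)=\E\log|\Res(x+iy)|$. It is even, does not depend on $x$, and is locally integrable by \eqref{logbound}. The Laplacian of $\log|\Res|$ is $2\pi$ times the counting measure of the zeros minus that of the poles. Taking expectations gives, in the sense of distributions,
$$
\Psi''=2\pi\big(\mathfrak z-2M\rho\,\delta_0\big),
$$
where $dx\,\mathfrak z(dy)$ is the mean counting measure of the zeros. Thus $\Psi$ is convex on each half-line, and \eqref{logbound} forces its slope to vanish at $\pm\infty$. Hence $\mathfrak z(\R)=2M\rho$. Since $\mathfrak z$ is symmetric and has no atom at $0$, we get $\mathfrak z((0,\infty))=M\rho$.
\end{proof}

\subsection{The limit law}

Let $\Lambda_E$ be the mean counting measure of $(\Im\zeta,\tau)$, over the exceptional points of $\F_E$ with $0\le\Re\zeta<1$. The measure $\Lambda=dE\,\Lambda_E$ on $(-2,2)\times(0,\infty)\times\HH$ depends only on $\beta$ and $\ga$. By Proposition \ref{prop:mass} it has mass $M$.

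\begin{theorem}[Universal law of exceptional points]\label{thm:main}
For the model \eqref{model}, the measure
$$
\X_N=\frac1N\sum_{(z,\tau)\text{ exceptional},\ \tau\in\HH}\delta_{(\Re z,\,N\Im z,\,\tau)}
$$
converges weakly in probability to $\Lambda$. If $\beta=1$ or $M=1$, the $(E,\tau)$-marginal of $\Lambda$ is the measure $\mathscr L_\beta$ of \eqref{law}.
\end{theorem}

\begin{proof}
Let $\phi\ge0$ be continuous with compact support in $I\times(0,\infty)\times\HH$, where $I\subset(-2,2)$ is a compact interval. Let $\chi$ be a continuous, compactly supported probability density, and put $\chi_L=\frac1L\int_0^L\chi(\cdot-u)\,du$. Define
$$
\Phi_L(E,F)=\sum_{(\zeta,\tau)}\chi_L(\Re\zeta)\,\phi(E,\Im\zeta,\tau),
$$
where the sum runs over the exceptional points of $F$. By Proposition \ref{prop:count} and the uniform continuity of $\phi$, for fixed $L$,
$$
\X_N(\phi)=\int_I\Phi_L\big(E,\W(E+\cdot/N)\big)\,dE+o(1),
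$$
with a deterministic bound on the error.

By Rouch\'e's theorem, $\Phi_L$ is continuous at every $(E,F)$ with $\Res_F\not\equiv0$. The function $\bar\phi(E)=\Lambda_E(\phi(E,\cdot))$ is bounded, and can be approximated in $L^1(I)$ by continuous functions. Propositions \ref{prop:conv} and \ref{prop:mass} therefore give
$$
\limsup_N\E\big(\Lambda(\phi)-\X_N(\phi)\big)_+\le\int_I\E\big(\bar\phi(E)-\Phi_L(E,\F_E)\big)_+\,dE .
$$
By the ergodic theorem, $\Phi_L(E,\F_E)\to\bar\phi(E)$ in $L^1$ as $L\to\infty$, so the right side tends to zero. Thus $\X_N(\phi)\ge\Lambda(\phi)-o(1)$ in probability.

By approximation from below, this bound extends to every continuous $\phi$ with $0\le\phi\le1$. Applying it also to $1-\phi$, and using $\X_N(1)\le M=\Lambda(1)$, gives the matching upper bound. This proves the convergence.

The convergence holds in particular for the Gaussian ensembles, and it holds in mean because the masses are bounded. Propositions \ref{prop:goe} and \ref{prop:gue} then identify the marginal.
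\end{proof}

\begin{corollary}[Circular law]\label{cor:circular}
If $\beta=1$ and $\Gamma$ is a projection, the empirical distribution of the roots of $\D$ converges weakly in probability to $\frac1{2\pi}\min(1,|\tau|^{-4})\,d^2\tau$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:goe} describe the roots in $\HH$, and conjugation gives those in the lower half-plane. Together they account for $2MN-o(N)$ roots, and $\deg\D\le2MN$.
\end{proof}

For $\beta=2$ and $\Gamma=vv^*$, the limiting probability density of the roots is instead
$$\frac1{4\pi t^2}\int_{-2}^2\rho(E)f_2\big(g(E,s+i|t|)\big)\,dE .$$
Since $f_2(g)\sim g^{-3}$, it vanishes linearly on the real axis away from $\pm1$. The symmetry class is thus visible in the macroscopic law. \medskip

We finally return to the trajectories. The transition at $t=1$, which is usually detected through a single outlier, also appears in the average behavior of all $N$ eigenvalues.

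\begin{corollary}[Speed of the trajectories]\label{cor:speed}
Let $\beta=1$, and let $\la_j(t)$ be the eigenvalues of $H+itvv^*$. For every $T>0$,
$$
\frac1N\sum_{j=1}^N\log\left|\frac{\la_j'(t_1)}{\la_j'(t_2)}\right|\to\mathscr U(t_2)-\mathscr U(t_1),\qquad
\mathscr U(t)=\begin{cases}t^2/2,&t\le1,\\[2pt] 2\log t+\dfrac1{2t^2},&t\ge1,\end{cases}
$$
in $L^1([0,T]^2)$, in probability. The function $\mathscr U$ is twice continuously differentiable, and its third derivative jumps at $t=1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:integral}, the left side is $\frac1N\sum_k\log|(it_2-\tau_k)/(it_1-\tau_k)|$, where the $\tau_k$ are the $2N-2$ roots of $\D$. As a function of $\tau_k$, the summand is continuous with values in $L^1([0,T]^2)$ and vanishes at infinity. Corollary \ref{cor:circular} gives the convergence, with
$$
\mathscr U(t)=\frac1\pi\int_\C\log\Big|1-\frac{it}\tau\Big|\min(1,|\tau|^{-4})\,d^2\tau=2\int_0^t\min(u,u^{-3})\log\frac tu\,du .
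$$
Evaluating the integral gives the stated formula.
\end{proof}

\end{document}
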